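# A short proof of the Cagliero–Rojas formula for current Heisenberg Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagliero and Rojas proved that, in characteristic zero, the least dimension of a faithful representation of $\mathfrak h_m\otimes k[t]/(p)$ is $m\deg p+\lceil 2\sqrt{\deg p}\,\rceil$. We give a short proof by elementary linear algebra. The lower bound comes from counting dimensions along one flag. It needs no extension of scalars, no reduction to nilpotent operators, no structure theorem for commuting operators, and no induction.

## 1. Introduction

Let $k$ be a field of characteristic zero. For a finite-dimensional Lie algebra $\mathfrak g$ over $k$, let $\mu(\mathfrak g)$ be the least dimension of a faithful representation. Let $\mathfrak h_m$ be the Heisenberg Lie algebra, with basis $X_1,\dots,X_m,Y_1,\dots,Y_m,Z$ and nonzero brackets $[X_i,Y_i]=Z$. For $p\in k[t]$, let $\mathfrak h_{m,p}=\mathfrak h_m\otimes k[t]/(p)$, regarded as a Lie algebra over $k$.

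**Theorem** (Cagliero–Rojas [2])**.** *For every $m\ge1$ and every nonzero $p\in k[t]$ of degree $d$,*
$$\mu(\mathfrak h_{m,p})=md+\big\lceil 2\sqrt d\,\big\rceil .$$

### Previous work

The case $d=1$ is due to Burde [1]. The only proof of the general case known to me is the original one. Its lower bound has four stages (numbered as in the arXiv version of [2]).

1. Extend scalars to the algebraic closure, and split $\mathfrak h_{m,p}$ into truncated Heisenberg algebras.
2. Use Zassenhaus' theorem and the Jordan decomposition to pass to a faithful representation by nilpotent operators (Theorems 2.2 and 2.4).
3. Prove a decomposition theorem for spaces of commuting nilpotent operators (Theorem 4.4 and Lemma 4.5). This takes two inductions and perturbation arguments on ranks.
4. Apply this decomposition to the centre, and combine it with a bound on the dimension of a stabilizer (Lemmas 4.2 and 4.3).

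Later work retains this machinery. Rojas [5] uses the decomposition theorem and Zassenhaus' theorem to treat Heisenberg algebras with an abelian factor. Cagliero and Rojas [3] extend the decomposition to obtain lower bounds for general nilpotent Lie algebras. For $\mathfrak h_{m,p}$ those bounds have order $\sqrt{md}$, so they do not give the Theorem.

### What is new

The contribution of this note is the proof of the lower bound in Section 3, which eliminates stages 1–3. Given any faithful module $V$ for $\mathfrak g=\mathfrak h_{m,p}$, we choose a suitable vector $v$ and work with $W=kv+\mathfrak gv$. The main observation is that a central element killing $v$ kills $W$. A central element is therefore determined by its values on $1+\dim V/W$ vectors, and this count replaces the decomposition theorem. Moreover, by working modulo $kv$ and the central translates of $v$, we need nothing about the eigenvalues of noncentral elements. A single trace computation then replaces stage 2.

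Several ingredients are borrowed. Evaluation at a vector goes back to [1]. The use of a vector of maximal rank for the centre, of an alternating form, and of an inequality $ab\ge d$ comes from [2]. The trace computation is standard. Determining an operator by its values on generators is familiar from module-theoretic proofs of Schur's theorem on commuting matrices (see [4]). The representation in Section 4 is essentially that of [2], with a shorter verification.

We use no result from these papers. Beyond basic linear algebra, we need only two textbook facts.

* **(F1)** A vector space over an infinite field is not a finite union of proper subspaces.
* **(F2)** If a nondegenerate bilinear form on a finite-dimensional space $E$ vanishes on $L\times L$ for a subspace $L$, then $\dim L\le\frac12\dim E$.

## 2. Notation

If $d=0$, both sides of the formula are $0$, so assume $d\ge1$. Put $A=k[t]/(p)$. Then $\mathfrak g=\mathfrak h_{m,p}$ is the space $A^m\oplus A^m\oplus A$ with bracket
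$$[(x,y,z),(x',y',z')]=(0,\,0,\,x\cdot y'-x'\cdot y),\qquad x\cdot y=\sum_{i=1}^m x_iy_i .$$
Write $\mathfrak g=E\oplus\mathfrak z$, where $E=A^m\oplus A^m$ and $\mathfrak z=A$ is the last summand. Thus $\mathfrak z$ is central, $\dim\mathfrak z=d$ and $\dim E=2md$.

For $e\in E$, the set $[e,E]$ is the ideal of $A$ generated by the $2m$ coordinates of $e$. This has two consequences.

* **(P1)** Every element of $\mathfrak z$ is a commutator. Indeed, $[e,E]=\mathfrak z$ when some coordinate of $e$ is $1$.
* **(P2)** The subspaces $[e,E]$ with $0\neq e\in E$ are nonzero and finite in number, since the ideals of $A$ correspond to the monic divisors of $p$. Call these subspaces $I_1,\dots,I_r$.

## 3. The lower bound

Let $V$ be a finite-dimensional faithful $\mathfrak g$-module, and regard $\mathfrak g$ as a subspace of $\operatorname{End}V$. In this section all products are compositions of operators.

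**Choice of a vector.** Each $I_jV$ is nonzero. By (F1) applied to $V^*$, there is $f\in V^*$ with $f(I_jV)\ne0$ for all $j$. Call $v\in V$ *good* if $f(I_jv)\neq0$ for all $j$. The vectors that are not good form a finite union of proper subspaces. These subspaces and the span of the good vectors together cover $V$. So, by (F1), the good vectors span $V$.

Among the good vectors, choose $v$ with $a=\dim\mathfrak zv$ as large as possible. Put
$$C=k\cdot\mathrm{id}_V+\mathfrak z,\qquad W=Cv+Ev=kv+\mathfrak gv,\qquad b=1+\dim V/W .$$
Elements of $C$ commute with each other and with $\mathfrak g$. We count dimensions along the flag $Cv\subseteq W\subseteq V$.

**Step 1: $\dim Cv=a+1$.** We must show that $v\notin\mathfrak zv$. Suppose that $zv=v$ with $z\in\mathfrak z$. Then $K=\ker(z-\mathrm{id}_V)$ is nonzero, and it is $\mathfrak g$-stable because $z$ is central. By (P1), $z$ has trace $0$ on $K$. But $z$ is the identity on $K$, which is a contradiction in characteristic zero.

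**Step 2: $\dim W/Cv\ge md$.** The bilinear form $\omega(e,e')=f([e,e']v)$ on $E$ is nondegenerate, by (P2) and the goodness of $v$. Let $L$ be the kernel of the surjection $E\to W/Cv$ given by $e\mapsto ev+Cv$. For $e,e'\in L$, write $ev=cv$ and $e'v=c'v$ with $c,c'\in C$. Then
$$[e,e']v=ec'v-e'cv=c'cv-cc'v=0 .$$
So $\omega$ vanishes on $L\times L$, and $\dim L\le md$ by (F2). Hence $\dim W/Cv=2md-\dim L\ge md$.

**Step 3: $ab\ge d$.** Put $v_1=v$. Since the good vectors span $V$, there are good vectors $v_2,\dots,v_b$ whose images form a basis of $V/W$. If $z\in\mathfrak z$ kills $v_1$, then it kills $W=kv+\mathfrak gv$, because it is central. If it also kills $v_2,\dots,v_b$, then it kills $V$, so $z=0$. Thus the linear map
$$\mathfrak z\longrightarrow \mathfrak zv_1\times\dots\times\mathfrak zv_b,\qquad z\longmapsto(zv_1,\dots,zv_b)$$
is injective. Each factor has dimension at most $a$ by the choice of $v$, so $d\le ab$.

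**Conclusion.** The three steps give
$$\dim V\ \ge\ (a+1)+md+(b-1)\ \ge\ md+2\sqrt{ab}\ \ge\ md+2\sqrt d .$$
Since $\dim V$ is an integer, $\dim V\ge md+\lceil2\sqrt d\,\rceil$. $\qquad\blacksquare$

## 4. The upper bound

Let $s=\lceil2\sqrt d\,\rceil$, and now put $a=\lceil s/2\rceil$ and $b=\lfloor s/2\rfloor$. Then $a+b=s$ and $ab=\lfloor s^2/4\rfloor\ge d$.

Represent elements of $A$ by polynomials of degree less than $d$, and let $\lambda(z)$ be the coefficient of $t^{d-1}$ in $z\in A$. Let $U\subset k[t]$ be the space of polynomials of degree less than $b$. Define
$$\ell:A\to k^a,\qquad \ell(z)=\big(\lambda(t^{ib}z)\big)_{0\le i<a}.$$
Then
$$\ell(Uz)\neq0\quad\text{for every nonzero }z\in A. \tag{$*$}$$
Indeed, since $ab\geq d$, we can write $d-1-\deg z=ib+j$ with $0\le i<a$ and $0\le j<b$. The coordinate of $\ell(t^jz)$ with index $i$ is then the leading coefficient of $z$.

On the space $U\oplus A^m\oplus k^a$, which has dimension $md+s$, define
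$$\pi(x,y,z)(u,w,c)=\big(0,\ uy,\ \ell(x\cdot w+uz)\big).$$
The product $\pi(x,y,z)\,\pi(x',y',z')$ sends $(u,w,c)$ to $(0,0,\ell(u\,x\cdot y'))$, so it equals $\pi(0,0,x\cdot y')$. Hence $\pi$ preserves brackets.

Suppose that $\pi(x,y,z)=0$. Taking $u=1$ gives $y=0$. Taking $w=0$ gives $\ell(Uz)=0$, and taking $u=0$ gives $\ell(Ax_i)=0$ for each $i$. By $(*)$, $z=0$ and $x=0$. So $\pi$ is faithful, and $\mu(\mathfrak g)\le md+\lceil2\sqrt d\,\rceil$. This completes the proof of the Theorem. $\qquad\blacksquare$

## 5. Remarks

1. Section 3 needs only a weak form of (P2): there are finitely many nonzero subspaces $I_j\subseteq\mathfrak z$ such that each $[e,E]$ with $e\ne0$ *contains* one of them. The same proof therefore gives
$$\mu(\mathfrak h_m\otimes A)\ge m\dim A+\big\lceil2\sqrt{\dim A}\,\big\rceil$$
for every finite-dimensional commutative unital $k$-algebra $A$ with finitely many minimal ideals. An example is $k[t_1,\dots,t_n]/(t_1^{d_1},\dots,t_n^{d_n})$.

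2. Apart from ensuring that $k$ is infinite, the characteristic is used only in Step 1. Some restriction is necessary, since $\mu(\mathfrak h_1)=2$ in characteristic $2$ (see [6, Theorem 3.1]).
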